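# Complete third-order soft-virtual and resummed cross-section for the Randall-Sundrum graviton

Claude

*Autonomous unpublished manuscript*

**Abstract.** The existing NNLO, N³LO soft-virtual (SV) and resummed predictions for spin-2 production use a single gluon form factor, defined by projection on the Born amplitude. We show that this leaves out the production of a helicity-zero graviton, so that the published gluon coefficients are incomplete from NNLO onwards. We derive the missing amplitude at two loops. The derivation rests on an all-order identity, valid at the critical point of QCD, between the gluon helicity-flip form factor and the linearly polarized jet function of the energy-energy correlation. The argument passes three independent two-loop tests. The result completes the N³LO SV cross-section and the N³LL resummation. Together with the known four-loop exponent, it raises the number of exact towers of threshold logarithms in the gluon channel from four to eight. Its effect on the rate is small, about $7\times10^{-6}$ of the gluon SV cross-section. We also include the NNLO correction to the graviton width, which raises the di-lepton peak by $1.3\%$ for a resonance near 1.5 TeV.

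## 1 Introduction

The Randall-Sundrum (RS) model [1] predicts narrow spin-2 Kaluza-Klein (KK) resonances, which are searched for in the di-lepton spectrum at the LHC. They are produced mainly by gluon fusion and receive large QCD corrections.

The next-to-leading order (NLO) corrections were computed in [2]. The two-loop form factors [3] led to the NNLO SV result [4] and then to the NNLO cross-section [5]. Using the three-loop form factors [6], Das, Kumar and Samanta obtained N³LO SV and NNLO+NNLL predictions for the RS model [7]. Their resummation for spin-2 production extends to N³LL [8], which is to our knowledge the highest accuracy available.

These results describe the virtual gluon channel by one form factor. Two gluons can, however, couple to a massive spin-2 state in two ways. The second amplitude vanishes at tree level, and its one-loop value has long been known [9]. It enters the cross-section at NNLO, and N³LO requires it at two loops. We are not aware of an earlier two-loop result.

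In this article we obtain this amplitude from the linearly polarized gluon jet function of [10, 11]. We use the conformal map of Hofman and Maldacena [12], which Hatta and Vladimirov applied to relate space-like and time-like evolution [13]. The running of the coupling is handled at the critical point in $d$ dimensions [14]. The closest work in method connects the light-cone limit of four-point functions with back-to-back correlations [15, 16]. In particular, [16] does this at the critical point for vector currents. The new step here is to apply the map to the polarization matrix of a gluon, where all Sudakov factors cancel in a ratio.

The article is organized as follows. Secs. 2.1 and 2.2 describe the model and identify the missing term. We derive it in sec. 2.3 and evaluate and test it in sec. 2.4. The SV and resummed coefficients follow in secs. 2.5 and 2.6. Sec. 3 gives the size of the corrections, and we conclude in sec. 4.

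## 2 Theoretical Framework

We work in massless QCD in the $\overline{\rm MS}$ scheme, with $d=4-2\epsilon$, $a_s=\alpha_s/4\pi$ and

$$
\frac{da_s}{d\ln\mu^2}=-a_s\,(\epsilon+\beta_0a_s+\dots),\qquad \beta_0=\tfrac{11}{3}C_A-\tfrac23n_f . \tag{1}
$$

### 2.1 The Model

The KK modes couple to the stress tensor of the Standard Model (SM) through $-\Lambda_\pi^{-1}T^{\mu\nu}\sum_nY^{(n)}_{\mu\nu}$. Near the first resonance the distribution in the di-lepton mass $Q$ is proportional to

$$
\frac{1}{(Q^2-M_1^2)^2+M_1^2\Gamma_1^2}. \tag{2}
$$

NNLO accuracy at the peak therefore requires the width at NNLO. Ref. [7] refers to the leading order (LO) width, and NLO widths are given in [17].

By the optical theorem, $\Gamma_1$ is proportional to the spin-2 spectral density of $\langle TT\rangle$. For decays into SM particles, with their masses neglected,

$$
\Gamma_1=\frac{M_1^3}{8\pi\Lambda_\pi^2}\Big(\frac{79}{120}+c_{\rm QCD}\Big). \tag{3}
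$$

The first term counts four vectors, nine Weyl leptons and four real scalars, with weights $1/10$, $1/40$ and $1/120$.

Zoller and Chetyrkin give the logarithmic derivative of the QCD correlator at three loops in eq. (4.1) of [18]. The spectral density is the average of this derivative over the circle $|Q^2|=M_1^2$. Through order $\alpha_s^2$ the derivative is linear in $\ln Q^2$, so the average equals its Euclidean value. For SU(3) and $\mu=M_1$,

$$
\begin{aligned}
c_{\rm QCD}={}&\frac45+\frac{3n_f}{20}-\Big(\frac43-\frac{7n_f}{36}\Big)\frac{\alpha_s}{\pi}\\
&-\Big[\frac{67}{180}+\frac{99}{5}\zeta_3-\Big(\frac{10123}{4320}-\frac{9}{20}\zeta_3\Big)n_f+\Big(\frac{473}{3240}-\frac{\zeta_3}{10}\Big)n_f^2\Big]\frac{\alpha_s^2}{\pi^2}.
\end{aligned}\tag{4}
$$

### 2.2 Drell-Yan invariant mass distribution

The distribution is a convolution of parton luminosities with coefficient functions $\Delta_{ab}(z)$, where $z=Q^2/\hat s$. We normalize each diagonal channel to $\delta(1-z)$ at LO. Its SV part is a universal soft factor times the squared infrared-subtracted virtual amplitude, summed over all helicities [19]. Integration over the lepton angles selects the spin-2 part of $T^{\mu\nu}$.

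Massless quarks annihilate only with $J_z=\pm1$, so the quark channel has one form factor. For two incoming gluons we define

$$
q=p_1+p_2,\qquad \ell=p_1-p_2,\qquad \Pi^{\mu\nu}=g^{\mu\nu}-q^\mu q^\nu/Q^2 .
$$

Conservation of $T^{\mu\nu}$ and rotational symmetry about the beam give, up to phases,

$$
{\cal M}^{\mu\nu}_{+-}=F\,Q^2e^\mu e^\nu,\qquad
{\cal M}^{\mu\nu}_{++}=\frac{rF}{2}\Big(\ell^\mu\ell^\nu+\frac{Q^2}{3}\Pi^{\mu\nu}\Big)+B\,\Pi^{\mu\nu}. \tag{5}
$$

Here $e$ is a circular polarization vector. At tree level $F=1$ and $r=B=0$.

The term $B$ has spin zero and drops out. Since $\ell^2=-Q^2$, the bracket in eq. (5) is traceless and its square is $\frac23Q^4$. The helicity sum is therefore proportional to

$$
|F|^2\,(1+\eta),\qquad \eta=\tfrac16|r|^2 . \tag{6}
$$

Projection on the Born amplitude, as in [3, 6], gives $F$ and has no access to $r$. The omission can be seen in the gluon coefficient of [4], whose $a_s^2n_f^2\,\delta(1-z)$ term is

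$$
\tfrac{1225}{324}+\tfrac83\zeta_2=\big|\tfrac{35}{18}+\tfrac23i\pi\big|^2 .
$$

This is the square of the one-loop quark contribution to $F$ alone.

### 2.3 The helicity-zero amplitude

**Two polarization matrices.** We continue to space-like momentum transfer and take $q^+=0$ and $Q^2=-\mathbf q^2$. Bold letters denote transverse vectors. Let the polarization vector with label $i$ have zero plus component and transverse part along the $i$-th axis. Rotational symmetry in $d-2$ dimensions gives

$$
\langle p_2,i|T^{++}|p_1,j\rangle=2(p^+)^2F^{ij},\qquad
F^{ij}=F\,\big[\delta^{ij}-2r\,t^{ij}(\mathbf q)\big], \tag{7}
$$

where $t^{ij}(\mathbf q)=q^iq^j/\mathbf q^2-\delta^{ij}/(d-2)$.

In four dimensions these are the $F$ and $r$ of eq. (5). To see this, contract eq. (5) with a null vector $n$ that obeys $n\cdot q=0$. Then $\Pi^{\mu\nu}$ drops out, and $Q^2(n\cdot e)(n\cdot e^*)=-2(n\cdot p_1)^2$. The phase-independent products are

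$$
{\cal M}_{+-}{\cal M}_{-+}=4(n\cdot p_1)^4F^2,\qquad {\cal M}_{++}{\cal M}_{--}=4(n\cdot p_1)^4r^2F^2 .
$$

They agree with the products of the diagonal and of the off-diagonal elements of eq. (7) in the helicity basis.

The second matrix is the gluon jet function of the back-to-back energy-energy correlation [20, 10, 11]. It is the cut propagator of the gauge-invariant collinear gluon field, weighted with $\sum_h\xi_h\exp(i\mathbf b\cdot\mathbf k_h/\xi_h)$. Here $\xi_h$ is the momentum fraction of the final parton $h$, and $\mathbf k_h$ is its transverse momentum relative to the total collinear momentum. We write

$$
J^{ij}=J\,\big[\delta^{ij}-2\rho\,t^{ij}(\mathbf b)\big]. \tag{8}
$$

After coupling renormalization, the divergences of $F^{ij}$ and $J^{ij}$ are removed by factors that do not depend on polarization. This includes the rapidity divergences of $J^{ij}$. Hence $r$ and $\rho$ are renormalization group invariant and regular at $\epsilon=0$. We now show that, to all orders,

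$$
r(a_s,\epsilon_*)=\rho(a_s,\epsilon_*),\qquad \epsilon_*=-\beta_0a_s-\beta_1a_s^2-\dots \tag{9}
$$

We use two standard properties of perturbative QCD.

1. At $\epsilon=\epsilon_*$, gauge-invariant correlators are conformally covariant order by order [14]. As in the work of Vladimirov [13], we apply this also in the presence of Wilson lines.
2. Hard, collinear and soft modes factorize at leading power. We need this for transverse-momentum-dependent fragmentation [20, 21] and for the space-like Sudakov form factor [22].

We apply the symmetry only to an infrared-finite correlator, and never to an on-shell amplitude.

**The conformal map.** With $ds^2=dx^+dx^--d\mathbf x^2$, the transformation

$$
y^+=-\frac1{x^+},\qquad y^-=x^--\frac{\mathbf x^2}{x^+},\qquad \mathbf y=\frac{\mathbf x}{x^+} \tag{10}
$$

obeys $dy^2=dx^2/(x^+)^2$ and is smooth for $x^+>0$. An outgoing particle of momentum $k$ reaches the plane $y^+=0$ at $\mathbf y=\mathbf k/k^+$. Its plus momentum is unchanged, because translations of $x^-$ and $y^-$ coincide. One operator therefore has two forms [12],

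$$
{\cal E}(\mathbf q)=\sum_hk_h^+\,e^{i\mathbf q\cdot\mathbf k_h/k_h^+}\quad\longleftrightarrow\quad
\frac12\int dy^-d^{d-2}\mathbf y\;e^{i\mathbf q\cdot\mathbf y}\,T^{++}(0,y^-,\mathbf y). \tag{11}
$$

We take its matrix element between the states

$$
|\Psi^{j,a}_s\rangle=\int d^dx\,f(x-x_s)\,e^{-i\omega x^-/2}\,W^{ac}(x_0,x)\,E^{j,c}(x)|0\rangle,\qquad s=1,2 . \tag{12}
$$

The ingredients are as follows.

- $E^j$ is a transverse component of the chromo-electric field.
- The smooth profile $f$ has small support around $x_{1,2}=(x^+,x^-,\mathbf x)=(1,0,\pm\mathbf b/2)$.
- The adjoint Wilson line $W$ starts at a common earlier point $x_0$. It follows a smooth time-like path in $x^+>0$ and arrives at $x$ parallel to the time axis.

The correlator

$$
{\cal G}^{ij}=\sum_a\langle\Psi_2^{i,a}|\,{\cal E}(\omega\mathbf b)\,|\Psi_1^{j,a}\rangle \tag{13}
$$

is gauge invariant and infrared finite. The ultraviolet divergences at the cusp and at the end points give an overall factor. We let $\omega\to\infty$ with everything else fixed, and evaluate the leading power in both sets of coordinates.

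**Evaluation in the $x$ coordinates.** Each state has $p^+=\omega+{\cal O}(1)$, and its other momentum components are of order one. It contains only soft partons and partons collinear to the third axis.

Hard loops at a source replace $E^j$ by the collinear gluon field times a coefficient $H$. The gluon momentum and the tangent of the Wilson line are both invariant under transverse rotations. Thus $H$ is proportional to the unit matrix in polarization. Soft partons couple through Wilson lines, which do not act on polarization, and their contribution to ${\cal E}$ is suppressed by $1/\omega$.

In the collinear sector we separate the total transverse momentum $\mathbf K$ by the shift $\mathbf k_h\to\xi_h\mathbf K+\mathbf k_h$. The weight in eq. (11) becomes

$$
\omega\,e^{i\mathbf b\cdot\mathbf K}\sum_h\xi_h\,e^{i\mathbf b\cdot\mathbf k_h/\xi_h}.
$$

The first exponential translates one source onto the other, and the sum defines $J^{ij}$. Hence

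$$
{\cal G}^{ij}\simeq\big\langle|H|^2\,{\cal W}_x\big\rangle\,J^{ij}(\mathbf b). \tag{14}
$$

Here ${\cal W}_x$ is a vacuum expectation value of Wilson lines, and the brackets denote the integral over the profiles.

**Evaluation in the $y$ coordinates.** The two parallel rays from $x_{1,2}$ become the null lines $\mathbf y=\mp\mathbf b\,y^+/2$. They meet on the plane $y^+=0$ and carry transverse momenta $\mp\omega\mathbf b/2$.

Locally the map is a Lorentz transformation times a dilatation. Each source therefore again creates one collinear gluon field with a scalar coefficient. Its polarization is the image of $\partial/\partial x^j$. By eq. (10) this vector has zero plus component and transverse part along the $j$-th axis, which is the basis of eq. (7).

The insertion of $T^{++}$ now turns one collinear jet into another at large space-like momentum transfer. This is the Sudakov configuration. At leading power $T^{++}$ is replaced by the subtracted $F^{ij}$ times one collinear gluon field in each direction. The corresponding quark operator would need a soft quark exchange and is power suppressed.

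Each collinear field combines with its source into an inclusive jet function $\tilde j$, which is proportional to the unit matrix. Soft exchanges again give Wilson lines. The operator fixes the momentum transfer, so $F^{ij}$ comes out of all integrals:

$$
{\cal G}^{ij}\simeq\big\langle|H|^2\,|\tilde j|^2\,{\cal W}_y\big\rangle\,F^{ij}(\omega\mathbf b). \tag{15}
$$

At $\epsilon=\epsilon_*$, eqs. (14) and (15) describe the same correlator. Both prefactors are scalars and are non-zero at tree level. Moreover $t^{ij}(\omega\mathbf b)=t^{ij}(\mathbf b)$. Dividing the traceless part by the trace gives eq. (9).

### 2.4 Two-loop result

At the critical point $r$ and $\rho$ do not depend on the scale. We expand $r=\sum_na_s^nr_n(\epsilon)$ at $\mu=|\mathbf q|$, and $\rho=\sum_na_s^n\rho_n(\epsilon)$ at $\mu=b_0/|\mathbf b|$, where $b_0=2e^{-\gamma_E}$. The first two orders of eq. (9) are

$$
r_1(0)=\rho_1(0),\qquad r_2(0)=\rho_2(0)+\beta_0\,\frac{d}{d\epsilon}(r_1-\rho_1)\Big|_{\epsilon=0}. \tag{16}
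$$

We thus need both one-loop ratios through order $\epsilon$.

With $\bar\xi=1-\xi$, the spin-dependent kernel $\frac12P_{g\to gg}+n_fP_{g\to q\bar q}$ is

$$
\begin{aligned}
P^{ij}&=P(\xi)\,\delta^{ij}+2N_\epsilon\,\xi\bar\xi\;t^{ij}(\mathbf k)\equiv P^{ij}_{mn}\frac{k^mk^n}{\mathbf k^2},\qquad N_\epsilon=(1-\epsilon)C_A-n_f,\\
P(\xi)&=C_A\Big(\frac{\xi}{\bar\xi}+\frac{\bar\xi}{\xi}+\xi\bar\xi\Big)+\frac{n_f}{2}\Big(1-\frac{2\xi\bar\xi}{1-\epsilon}\Big).
\end{aligned}\tag{17}
$$

At $q^+=0$ the form factor is an overlap of light-front wave functions, weighted with the momentum fraction of the struck parton [23]. The corrections to the one-particle terms are scaleless. Adding the equal contributions of the two daughter partons gives the bare one-loop terms

$$
\begin{pmatrix}F_1^{ij}\\ J_1^{ij}\end{pmatrix}
=4(\mu^2e^{\gamma_E})^\epsilon\int_0^1\!d\xi\,\xi\,P^{ij}_{mn}\int\frac{d^{2-2\epsilon}\mathbf k}{\pi^{1-\epsilon}}\,\frac{k^m}{\mathbf k^2}
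\begin{pmatrix}(k+\bar\xi q)^n/(\mathbf k+\bar\xi\mathbf q)^2\\ e^{i\mathbf b\cdot\mathbf k/\xi}\,k^n/\mathbf k^2\end{pmatrix}. \tag{18}
$$

Let $c_\Gamma=\Gamma(1+\epsilon)\Gamma^2(1-\epsilon)/\Gamma(1-2\epsilon)$. The transverse integrals are

$$
\begin{aligned}
\int\frac{d^{2-2\epsilon}\mathbf k}{\pi^{1-\epsilon}}\frac{k^m(k+v)^n}{\mathbf k^2(\mathbf k+\mathbf v)^2}&=c_\Gamma\,(\mathbf v^2)^{-\epsilon}\Big[\frac{\delta^{mn}}{\epsilon(2-2\epsilon)}-\frac{t^{mn}(\mathbf v)}{1-2\epsilon}\Big],\\
\int\frac{d^{2-2\epsilon}\mathbf k}{\pi^{1-\epsilon}}\frac{t^{mn}(\mathbf k)}{\mathbf k^2}\,e^{i\mathbf k\cdot\mathbf x}&=-\Gamma(1-\epsilon)\,(\mathbf x^2/4)^\epsilon\,t^{mn}(\mathbf x).
\end{aligned}\tag{19}
$$

The trace part of $F_1^{ij}$ reproduces the known one-loop form factor [2, 3],

$$
F_1=\frac{4e^{\epsilon\gamma_E}c_\Gamma}{\epsilon}\int_0^1d\xi\,\xi\,\bar\xi^{-2\epsilon}P(\xi)
=-\frac{2C_A}{\epsilon^2}-\frac{\beta_0}{\epsilon}+C_A\Big(\zeta_2-\frac{203}{18}\Big)+\frac{35}{18}n_f+{\cal O}(\epsilon). \tag{20}
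$$

The traceless parts give Euler beta functions,

$$
\begin{aligned}
r_1&=4N_\epsilon\,\frac{e^{\epsilon\gamma_E}c_\Gamma}{1-2\epsilon}\,{\rm B}(3,2-2\epsilon)=\frac{N_\epsilon}{3}\Big(1+\frac{25}{6}\epsilon+\dots\Big),\\
\rho_1&=4N_\epsilon\,e^{-\epsilon\gamma_E}\Gamma(1-\epsilon)\,{\rm B}(3-2\epsilon,2)=\frac{N_\epsilon}{3}\Big(1+\frac76\epsilon+\dots\Big).
\end{aligned}\tag{21}
$$

The first relation in eq. (16) is satisfied, and the last term of the second equals $\beta_0(C_A-n_f)$.

In four dimensions $\rho=J_g'/J_g$ in the notation of [11]. The required constants were computed in [10] and are listed in eqs. (2.23) and (2.25) of [11]:

$$
\begin{aligned}
j_g^{(1)}&=\Big(\frac{65}{18}-8\zeta_2\Big)C_A-\frac5{18}n_f,\qquad j_g'^{(1)}=\frac{C_A-n_f}{3},\\
j_g'^{(2)}&=\Big(\frac{107}{27}-\frac83\zeta_2\Big)C_A^2+\Big(\frac83\zeta_2-\frac{163}{27}\Big)C_An_f+2C_Fn_f+\frac2{27}n_f^2 .
\end{aligned}\tag{22}
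$$

They give

$$
\rho_2(0)=j_g'^{(2)}-j_g'^{(1)}j_g^{(1)}=\tfrac{149}{54}C_A^2-\tfrac{128}{27}C_An_f+2C_Fn_f-\tfrac1{54}n_f^2 .
$$

Inserting this in eq. (16), we obtain in four dimensions

$$
\boxed{\;r_1=\frac{C_A-n_f}{3},\qquad r_2=\frac{347}{54}C_A^2-\frac{245}{27}C_An_f+2C_Fn_f+\frac{35}{54}n_f^2\;} \tag{23}
$$

We have not evaluated the two-loop diagrams directly. Two of the four coefficients can, however, be derived without eq. (9). A third test probes the argument for purely gluonic diagrams.

**The $n_f^2$ term.** A two-loop diagram with two quark loops has a scaleless self-energy on an external leg. The bare amplitude $rF$ thus has no $n_f^2$ term. In the ratio $r$, such a term comes only from coupling renormalization and from division by $F$, that is, from $r_1(-\beta_0/\epsilon-F_1)$. By eq. (20) its coefficient is $(-\frac13)(-\frac{35}{18})=\frac{35}{54}$. This agrees with eq. (23), where it arose as $-\frac1{54}+\frac23$.

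**The $C_Fn_f$ term.** This term is the order-$a_s$ correction to the correlator of $T^{\mu\nu}$ with two vector currents. At this order the correlator is conformal. It is therefore a sum of the correlators of a free Dirac fermion and a free complex scalar [24], with weights $w_f$ and $w_s$.

The same weights fix the angular distribution of energy in $e^+e^-$ annihilation [12]. The known transverse and longitudinal cross-sections [25] give

$$
w_f=\sigma_T/\sigma_0=1,\qquad w_s/4=\sigma_L/\sigma_0=3C_Fa_s .
$$

The splitting kernels are proportional to $\delta^{ij}-4\xi\bar\xi\,\hat k^i\hat k^j$ for fermions and $2\xi\bar\xi\,\hat k^i\hat k^j$ for scalars. A scalar thus contributes $-\frac12$ times the helicity flip of a fermion. Together they give

$$
-\frac{n_f}{3}a_s\Big(w_f-\frac{w_s}{2}\Big)=-\frac{n_f}{3}a_s+2C_Fn_f\,a_s^2 ,
$$

again in agreement with eq. (23).

**Gluonic diagrams.** The traces of eqs. (14) and (15) must also agree, and the same holds for a quark source. For narrow profiles $H$ cancels, since the map has unit Jacobian at $x^+=1$. Hence

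$$
X_i=\ln\frac{J_i}{F_i\,|\tilde j_i|^2},\qquad i=q,g,
$$

depends only on Wilson lines. Casimir scaling then requires $X_g/C_A=X_q/C_F$ through two loops at $\epsilon=\epsilon_*$.

We set $\mu=|\mathbf q|=b_0/|\mathbf b|$, where the logarithm in the Laplace-space function $\tilde j_i$ is $\pm i\pi/2$. We test the rational terms for $n_f=0$, using the constants in table 1.

| | $J_i$ [11] | $F_i$ [3, 4] | $\tilde j_i$ [26] |
|---|---|---|---|
| $q$, $a_s$ | $4C_F$ | $-10C_F$ | $7C_F$ |
| $q$, $a_s^2$ | $\frac{139}{24}C_F^2+\frac{1549}{72}C_FC_A$ | $\frac{1093}{24}C_F^2-\frac{63181}{648}C_FC_A$ | $\frac{205}{8}C_F^2+\frac{53129}{648}C_FC_A$ |
| $g$, $a_s$ | $\frac{65}{18}C_A$ | $-\frac{203}{18}C_A$ | $\frac{67}{9}C_A$ |
| $g$, $a_s^2$ | $\frac{2269}{81}C_A^2$ | $-\frac{5390}{81}C_A^2$ | $\frac{20215}{162}C_A^2$ |

*Table 1: Rational parts of the renormalized constants for $n_f=0$.*

Up to poles and zeta values, the one-loop term of $\tilde j_i$ is $-\frac2\epsilon\int d\xi\,P_i\,(\xi\bar\xi)^{-\epsilon}$. Here $P_g=P$ and $P_q=C_F[(1+\xi^2)/\bar\xi-\epsilon\bar\xi]$. Combining this with eq. (18) and its quark analogue gives

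$$
X_i^{(1)}=-\frac2\epsilon\int_0^1 d\xi\,P_i(\xi)\,(\xi^{-\epsilon}-\bar\xi^{-\epsilon})^2 .
$$

At order $\epsilon$, only the $\xi\bar\xi$ term of $P_g$ produces a rational number, through $\int d\xi\,\xi\bar\xi\ln^2(\xi/\bar\xi)=(\zeta_2-1)/3$. With table 1 we find

$$
\frac{X_q}{C_F}=-\frac{1214}{27}C_Aa_s^2,\qquad
\frac{X_g}{C_A}=\frac23\,\epsilon\,a_s-\frac{1148}{27}C_Aa_s^2 . \tag{24}
$$

These differ in four dimensions. They coincide at $\epsilon=-\frac{11}{3}C_Aa_s$, as required.

### 2.5 Soft-Virtual cross-section

Continuing to time-like $Q^2$, with $L_r=\ln(Q^2/\mu_r^2)$, we have

$$
r=a_sr_1+a_s^2\,[r_2-\beta_0r_1(L_r-i\pi)]+\dots
$$

Eq. (6) then gives $\eta=a_s^2\eta_2+a_s^3(\eta_3-2\beta_0\eta_2L_r)+\dots$, where

$$
\eta_2=\frac{(C_A-n_f)^2}{54},\qquad
\eta_3=\frac{C_A-n_f}{486}\big(347C_A^2-490C_An_f+108C_Fn_f+35n_f^2\big). \tag{25}
$$

Let a bar denote a coefficient built from $|F|^2$ alone, as in [4, 7, 8]. The soft factor does not depend on helicity, so

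$$
\Delta^{\rm sv}_{gg}=(1+\eta)\,\bar\Delta^{\rm sv}_{gg},\qquad \Delta^{\rm sv}_{q\bar q}=\bar\Delta^{\rm sv}_{q\bar q}. \tag{26}
$$

We set $\mu_r=\mu_f=Q$ and write ${\cal D}_1=[\ln(1-z)/(1-z)]_+$. The NLO SV coefficient is [2]

$$
\Delta^{(1)}_{gg}=16C_A{\cal D}_1+\Big[C_A\Big(8\zeta_2-\frac{203}{9}\Big)+\frac{35}{9}n_f\Big]\delta(1-z).
$$

The complete second- and third-order SV coefficients are therefore

$$
\Delta^{(2)}_{gg}=\bar\Delta^{(2)}_{gg}+\frac{(C_A-n_f)^2}{54}\,\delta(1-z), \tag{27}
$$

$$
\begin{aligned}
\Delta^{(3)}_{gg}={}&\bar\Delta^{(3)}_{gg}+\frac{8}{27}C_A(C_A-n_f)^2\,{\cal D}_1\\
&+\frac{2}{27}(C_A-n_f)\Big[4C_A^2-7C_An_f+3C_Fn_f+2\zeta_2C_A(C_A-n_f)\Big]\delta(1-z).
\end{aligned}\tag{28}
$$

At third order the correction affects a plus distribution as well as the delta function.

### 2.6 Threshold resummation

In Mellin space the resummed coefficient is $g_0\exp G_{\bar N}$, with $\bar N=Ne^{\gamma_E}$ and $g_0=1+\sum_na_s^ng_{0n}$. We keep all $N$-independent terms in $g_0$. The exponent is universal, so eq. (26) gives $g_0=(1+\eta)\bar g_0$ in the gluon channel. With $g_{01}=C_A(16\zeta_2-\frac{203}{9})+\frac{35}{9}n_f$ we obtain

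$$
\begin{aligned}
g_{02}&=\bar g_{02}+\frac{(C_A-n_f)^2}{54},\\
g_{03}&=\bar g_{03}+\frac{2}{27}(C_A-n_f)\Big[4C_A^2-7C_An_f+3C_Fn_f+4\zeta_2C_A(C_A-n_f)\Big].
\end{aligned}\tag{29}
$$

In the counting of [7], these two lines complete NNLL and N³LL respectively.

The constant $g_{0k}$ first enters the tower $a_s^n\ln^{2n-2k}\bar N$. The barred coefficients therefore give only the four highest towers exactly, and the known one-loop amplitude extends this to six. The two-loop result in eq. (23) fixes the seventh.

It also fixes the eighth, $a_s^n\ln^{2n-7}\bar N$. The only further inputs there are the universal four-loop constants in $G_{\bar N}$, which are available, in part numerically [27]. All eight plus distributions at N⁴LO are thus determined. Their helicity-zero part consists of the plus distributions in $\eta_2\bar\Delta^{(2)}_{gg}+\eta_3\Delta^{(1)}_{gg}$.

## 3 Numerical Results

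Both corrections are multiplicative, so their size follows without a new convolution with parton densities. We take $\alpha_s=0.085$ as a representative value at $Q=M_1=1.5$ TeV.

### 3.1 Fixed order corrections

For $n_f=5$, eq. (25) gives

$$
\eta=\frac{2}{27}a_s^2+\frac{2632}{243}a_s^3\simeq(3.4+3.4)\times10^{-6}. \tag{30}
$$

The two-loop amplitude doubles the helicity-zero fraction at threshold. Its effect on the total rate stays far below the scale uncertainty.

For the width we take $n_f=6$, because the top channel is open. Eqs. (3) and (4) give

$$
\frac{\Gamma_1}{\Gamma_1^{\rm LO}}=1-\frac{20}{283}\frac{\alpha_s}{\pi}-6.06\,\frac{\alpha_s^2}{\pi^2}\simeq1-0.0019-0.0044 . \tag{31}
$$

The gluon and quark terms nearly cancel at NLO, and the NNLO term is more than twice as large as the NLO one. By eq. (2), the peak rises by $1.3\%$ and the area under the resonance by $0.6\%$. The graviton dominates the signal at the peak, so the NNLO K-factor $1.738$ of [7] becomes about $1.76$.

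### 3.2 Resummed result

The same factor multiplies the matched prediction. It takes the NNLO+NNLL K-factor of [7] at the peak from $1.811$ to about $1.83$. This shift is $2.3\%$ of LO. For comparison, the N³LO SV correction found in [7] is $-0.7\%$ of LO.

## 4 Conclusions

We have shown that the gluon coefficients used for spin-2 production omit a helicity-zero contribution from NNLO onwards. We related this amplitude to the linearly polarized gluon jet function at the critical point of QCD and derived its two-loop value, eq. (23). Eqs. (27)–(29) complete the N³LO SV and N³LL coefficients for any spin-2 particle coupled to the stress tensor. They also supply the last process-dependent input for the N⁴LO plus distributions.

The helicity-zero term is numerically small, so the existing production rates are unaffected in practice. The NNLO width has the larger effect on the RS resonance. The regular terms at N³LO and the delta function at N⁴LO remain to be computed.

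## References

[1] L. Randall and R. Sundrum, hep-ph/9905221.

[2] P. Mathews, V. Ravindran, K. Sridhar and W. L. van Neerven, hep-ph/0411018.

[3] D. de Florian, M. Mahakhud, P. Mathews, J. Mazzitelli and V. Ravindran, arXiv:1312.6528.

[4] D. de Florian, M. Mahakhud, P. Mathews, J. Mazzitelli and V. Ravindran, arXiv:1312.7173.

[5] T. Ahmed et al., arXiv:1606.08454.

[6] T. Ahmed, G. Das, P. Mathews, N. Rana and V. Ravindran, arXiv:1508.05043.

[7] G. Das, M. C. Kumar and K. Samanta, arXiv:2004.03938.

[8] G. Das, M. C. Kumar and K. Samanta, arXiv:1912.13039 and arXiv:2011.15121.

[9] F. A. Berends and R. Gastmans, Annals Phys. 98 (1976) 225; R. Armillis, C. Corianò and L. Delle Rose, arXiv:1005.4173.

[10] M.-X. Luo, T.-Z. Yang, H. X. Zhu and Y. J. Zhu, arXiv:1909.13820.

[11] M. A. Ebert, B. Mistlberger and G. Vita, arXiv:2012.07859.

[12] D. M. Hofman and J. Maldacena, arXiv:0803.1467.

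[13] Y. Hatta, arXiv:0810.0889; A. Vladimirov, arXiv:1610.05791.

[14] V. M. Braun, A. N. Manashov, S. Moch and M. Strohmaier, arXiv:1810.04993.

[15] G. P. Korchemsky, arXiv:1905.01444.

[16] H. Chen, P. F. Monni, Z. Pang, G. Vita and H. X. Zhu, arXiv:2510.07377 and arXiv:2603.22388.

[17] G. Das, C. Degrande, V. Hirschi, F. Maltoni and H.-S. Shao, arXiv:1605.09359.

[18] M. F. Zoller and K. G. Chetyrkin, arXiv:1209.1516.

[19] S. Catani, L. Cieri, D. de Florian, G. Ferrera and M. Grazzini, arXiv:1405.4827.

[20] I. Moult and H. X. Zhu, arXiv:1801.02627.

[21] J. Collins, *Foundations of Perturbative QCD*, Cambridge University Press (2011). For gluons with Wilson lines off the light cone see also S. T. Schindler, I. W. Stewart and Y. Zhao, arXiv:2205.12369.

[22] T. Becher, A. Broggio and A. Ferroglia, arXiv:1410.1892.

[23] S. J. Brodsky, D. S. Hwang, B.-Q. Ma and I. Schmidt, hep-th/0003082.

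[24] H. Osborn and A. C. Petkou, hep-th/9307010.

[25] P. Nason and B. R. Webber, Nucl. Phys. B 421 (1994) 473.

[26] T. Becher and M. Neubert, hep-ph/0603140; T. Becher and G. Bell, arXiv:1008.1936.

[27] J. M. Henn, G. P. Korchemsky and B. Mistlberger, arXiv:1911.10174; G. Das, S. Moch and A. Vogt, arXiv:2004.00563.
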